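# Secure multiplex queries to attain polylogarithmic private information retrieval in the shuffle model

Claude

*Autonomous unpublished manuscript*

## Abstract

A client can read one bit of an $n$-bit database from a single server, with unconditional privacy and sublinear communication, if its queries are anonymously mixed with those of other clients. With polynomially many clients, Ishai, Kelkar, Lee and Ma obtained communication $O(n^\gamma)$ and inverse-polynomial leakage. They left open whether polylogarithmic communication and negligible leakage are possible. We show that both are possible at once, with $n^{1+\gamma}$ clients for any fixed $\gamma>0$. As in secure multiplex coding, no dummy is sent: each client is hidden by the useful queries of the others. We also determine the least communication for every number of clients up to a factor $n^{o(1)}$, and the least number of queries per client, for a sufficiently large polynomial number of clients, up to a constant factor.

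## I. INTRODUCTION

When Alice reads an entry of a remote database, the server may learn which entry she wants. Private information retrieval (PIR) is the problem of preventing this. If there is one server of unlimited computing power, Alice must download the entire database [2]. A server usually has many clients, however, and their queries may reach it through an anonymous network. In the *shuffle model*, the server receives all the queries in random order, and each answer is returned to the sender of the query. The clients share no key and do not communicate with each other.

PIR was introduced by Chor, Goldreich, Kushilevitz and Sudan [2], who used several non-colluding servers. One server suffices under computational assumptions [3], and Lin, Mook and Wichs [4] made its work polylogarithmic after preprocessing. PIR in the shuffle model goes back to Ishai, Kushilevitz, Ostrovsky and Sahai [5]. Their clients send points of a random curve together with random noise points, and privacy rests on the assumed hardness of reconstructing noisy curves.

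The best unconditional result known to us is due to Ishai, Kelkar, Lee and Ma [6]. For every fixed $\gamma>0$, their protocol has cost $O(n^\gamma)$ per client and leakage $1/\mathrm{poly}(n)$ with $\mathrm{poly}(n)$ clients. They asked whether polynomially many clients permit negligible leakage and polylogarithmic communication, and suggested Reed–Muller versions of their two-layer construction as candidates.

We answer this question with an idea from wiretap coding. A wiretap code hides its message behind a dummy random number, whose necessary size is governed by channel resolvability [7], [8]. Kobayashi, Yamamoto and Ogawa [1] observed that, when several messages are sent together, the other messages can serve as the dummy of each one. We let the useful queries of the other clients serve as the dummy of each client. A second-moment bound of the resolvability type shows that they hide one query. If any $t$ queries of a client are independent and uniform, this bound enters the leakage raised to the power $t+1$.

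For $C$ clients and leakage $2^{-\kappa}$, the consequences are as follows.

1. For fixed $\gamma>0$, the communication and computation per client can be $\mathrm{poly}(\kappa,\log n)$ once $C\ge n^{1+\gamma}\,\mathrm{poly}(\kappa,\log n)$.
2. For every $C$ and every $\kappa=n^{o(1)}$, the least communication per client is $(1+n/C)\,n^{o(1)}$.
3. With answers of $O(n^\gamma)$ bits and a sufficiently large polynomial $C$, it suffices to send $O(1+\kappa/\log C)$ queries per client. This order is necessary whenever a client downloads at most $n/2$ bits.

The first two results use a single layer of the classical Reed–Muller queries [2], [9]. What is new is the proof that shuffling alone makes these queries private.

Section II fixes the model and the notation. Section III defines multiplex queries and states the main theorems, whose proofs occupy Section IV. Section V applies them to polynomial codes and derives the three results above.

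## II. PRELIMINARIES

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. For a finitely supported signed measure $\mu$, let $\|\mu\|$ be its $\ell_1$ norm. The distance between two probability distributions is $d(\mu,\nu)=\frac12\|\mu-\nu\|$.

**Definition 1**

A *protocol* with parameters $(n,k,Q,a)$ consists of an alphabet $\mathcal Y$ of size $Q$ and three maps.

- The query map takes an index $i\in[n]$ and a private random number, and gives queries $Y_1,\dots,Y_k\in\mathcal Y$.
- The answer map assigns $A_x(y)\in\{0,1\}^a$ to each database $x\in\{0,1\}^n$ and each $y\in\mathcal Y$.
- The decoder takes $i$, the random number and $A_x(Y_1),\dots,A_x(Y_k)$, and always outputs $x_i$.

All clients use the same protocol with independent random numbers. A uniformly shuffled list carries the same information as its histogram, so we regard the observation of the server as an element of $\mathbb Z^{\mathcal Y}$.

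Let $\mathbf 1_y\in\mathbb Z^{\mathcal Y}$ be the unit vector at $y$, and let $\tau_y$ be the point mass at $\mathbf 1_y$. We write convolution of signed measures on $\mathbb Z^{\mathcal Y}$ as a product. This product is commutative and satisfies

$$\|\mu\nu\|\le\|\mu\|\,\|\nu\|. \tag{1}$$

The histogram of one client with index $i$, and that of $C$ clients with indices $\mathbf i=(i_1,\dots,i_C)$, have the distributions

$$\mu_i=\mathrm E\prod_{j=1}^k\tau_{Y_j},\qquad V_{\mathbf i}=\prod_{c=1}^C\mu_{i_c}. \tag{2}$$

Section V uses two known facts on function fields. The first follows from the Riemann–Roch theorem [17], and the second is due to Garcia and Stichtenoth [18]. We write $\mathcal L(G)$ for the Riemann–Roch space of a divisor $G$.

**Theorem 1**

(i) In a function field of genus $g$, we have $\mathcal L(G)=\{0\}$ if $\deg G<0$, and $\dim\mathcal L(G)=\deg G+1-g$ if $\deg G\ge 2g-1$.

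(ii) For every prime power $\ell$ and every $j\ge1$, there is a function field over $\mathbb F_{\ell^2}$ with genus at most $\ell^j$ and at least $(\ell-1)\ell^j$ rational places.

Positive genus is needed only in Corollary 3. Elsewhere we use the rational function field. Its genus is $0$, its rational places are the elements of $\mathbb F_q$ and $P_\infty$, and $\mathcal L(DP_\infty)$ consists of the polynomials of degree at most $D$.

## III. MULTIPLEX QUERIES

Suppose that $C$ clients access the server together. Their indices are arbitrary and may all be equal. We have two aims.

(A) Each client sends only queries whose answers its decoder uses.

(B) The observation of the server is almost independent of all the indices.

A protocol is assessed by the following quantities.

(a) Number of queries per client: $k$.

(b) Communication per client: $k(\lceil\log Q\rceil+a)$ bits.

(c) Individual and joint leakage:

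$$\varepsilon_{\rm ind}(C)=\max\{d(V_{\mathbf i},V_{\mathbf i'}):\mathbf i,\mathbf i'\text{ differ in one coordinate}\}, \tag{3}$$

$$\varepsilon(C)=\max\{d(V_{\mathbf i},V_{\mathbf i'}):\mathbf i,\mathbf i'\in[n]^C\}. \tag{4}$$

Aim (B) concerns the joint leakage. By changing the indices one at a time, we get

$$\varepsilon(C)\le C\,\varepsilon_{\rm ind}(C). \tag{5}$$

**Remark 1** The queries do not depend on anything sent by the server. Hence (4) also bounds the leakage to a dishonest server. Any number of further clients may collude with it, since the resulting view can be simulated from the shuffled honest queries. In that case $C$ counts the honest clients.

**Definition 2**

Let $2\le t<k$. A protocol is *$t$-uniform* if, for every index, its queries can be extended by a random variable $Y_{k+1}\in\mathcal Y$ so that the following hold.

(U1) Any $t$ of $Y_1,\dots,Y_{k+1}$ are independent and uniform on $\mathcal Y$.

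(U2) The distribution of $(Y_1,\dots,Y_{k+1})$ is unchanged when $Y_k$ and $Y_{k+1}$ are exchanged.

The variable $Y_{k+1}$ is never sent. It is an alternative that the client could equally have used as its last query.

**Theorem 2** Consider a $t$-uniform protocol with $Q\ge4$, and put

$$C_*=100\,k^2Q\log Q. \tag{6}$$

Then, for every $C\ge1$,

$$\varepsilon_{\rm ind}(C)\le\left(\frac{C_*}{C}\right)^{(t+1)/2},\qquad \varepsilon(C)\le C\left(\frac{C_*}{C}\right)^{(t+1)/2}. \tag{7}$$

**Theorem 3** Every protocol, whether $t$-uniform or not, satisfies for every $C\ge1$

$$Cka\ge(1-\varepsilon(C))\,n, \tag{8}$$

$$\varepsilon(C)\ge\left(1-\frac{ka}{n}\right)(ekC)^{-k}. \tag{9}$$

**Remark 2** In [1], the cover comes from the values of the other messages, and secrecy is individual only. Here it comes from the randomness that the other clients already use to form their queries. The first bound in (7) therefore holds for every fixed choice of their indices, which is why (5) gives joint secrecy. The privacy blanket of [13] is a related use of other users' randomness in differential privacy.

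## IV. PROOFS

### A. Direct Part

We prove Theorem 2. Put $L=1+\lceil\frac14\log Q\rceil$. Since $Q\ge4$,

$$L\le\log Q\le Q,\qquad 16^{L-1}\ge Q. \tag{10}$$

The following lemma says that a group of clients hides one additional query. It corresponds to the resolvability bound in [1, Lemma 1], with $M$ in the role of the dummy size.

**Lemma 1** Let $M\ge16Q$ be an integer, and let $\nu$ be the distribution of the histogram of $LM$ clients with arbitrary fixed indices. Then, for all $u,v\in\mathcal Y$,

$$\|(\tau_u-\tau_v)\nu\|\le\sqrt{20Q/M}. \tag{11}$$

*Proof.* Let $H$ be the histogram and $\lambda=M/Q\ge16$. For client $c$, write $S_c$ for the sent query $Y_k$ and $R_c$ for the unsent alternative $Y_{k+1}$. By (U1), all the variables $S_c,R_c$ are independent and uniform.

Divide the clients into layers $G_1,\dots,G_L$ of size $M$. For $\mathbf c\in G_1\times\dots\times G_L$, define the event

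$$\mathcal E_{\mathbf c}=\{R_{c_1}=u,\quad S_{c_j}=R_{c_{j+1}}\ (1\le j<L),\quad S_{c_L}=v\}. \tag{12}$$

Its probability is $Q^{-L-1}$. Define $\mathcal E'_{\mathbf c}$ by interchanging $R$ and $S$ in (12).

Exchange $S_c$ and $R_c$ for the $L$ clients in $\mathbf c$. By (U2), this preserves the joint distribution of all queries and alternatives, and it maps $\mathcal E_{\mathbf c}$ onto $\mathcal E'_{\mathbf c}$. On $\mathcal E_{\mathbf c}$, it changes the histogram by

$$\sum_{j=1}^L(\mathbf 1_{R_{c_j}}-\mathbf 1_{S_{c_j}})=\mathbf 1_u-\mathbf 1_v.$$

Hence every function $f$ on $\mathbb Z^{\mathcal Y}$ satisfies

$$\mathrm E\big[f(H+\mathbf 1_u)\,1\{\mathcal E_{\mathbf c}\}\big]=\mathrm E\big[f(H+\mathbf 1_v)\,1\{\mathcal E'_{\mathbf c}\}\big]. \tag{13}$$

Let

$$Z=\frac{Q^{L+1}}{M^L}\sum_{\mathbf c}1\{\mathcal E_{\mathbf c}\},$$

and define $Z'$ likewise from the events $\mathcal E'_{\mathbf c}$. These two variables have the same distribution and mean $1$. Summing (13) gives $\mathrm E[f(H+\mathbf 1_u)Z]=\mathrm E[f(H+\mathbf 1_v)Z']$. Taking the supremum over $|f|\le1$, we obtain

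$$\|(\tau_u-\tau_v)\nu\|\le2\,\mathrm E|Z-1|\le2\sqrt{\operatorname{Var}Z}. \tag{14}$$

To bound the variance, define $\pi_0(y)=1\{y=u\}$ and

$$\pi_j(y)=\frac1\lambda\sum_{c\in G_j}\pi_{j-1}(R_c)\,1\{S_c=y\},\qquad 1\le j\le L. \tag{15}$$

Then $Z=Q\pi_L(v)$. Condition on the first $j-1$ layers, and write $\sigma=\sum_y\pi_{j-1}(y)$ and $w=\sum_y\pi_{j-1}(y)^2$. The summands in (15) are i.i.d. with mean $\sigma/Q^2$ and second moment $w/Q^2$. Thus $\pi_j(y)$ has conditional mean $\sigma/Q$ and conditional variance at most $w/(\lambda Q)$. Similarly, $\sum_y\pi_j(y)=\lambda^{-1}\sum_{c\in G_j}\pi_{j-1}(R_c)$ has conditional mean $\sigma$ and conditional variance at most $w/\lambda$.

Therefore the numbers

$$b_j=\mathrm E\sum_y\pi_j(y)^2,\qquad p_j=\mathrm E\Big(\sum_y\pi_j(y)\Big)^2$$

satisfy $b_0=p_0=1$ and

$$b_j\le\frac{p_{j-1}}Q+\frac{b_{j-1}}\lambda,\qquad p_{j-1}\le p_j\le p_{j-1}+\frac{b_{j-1}}\lambda. \tag{16}$$

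Iterating the first inequality gives

$$b_j\le\lambda^{-j}+\frac{\lambda}{\lambda-1}\cdot\frac{p_L}{Q},\qquad 0\le j\le L. \tag{17}$$

From (16), (17) and $L\le Q$, we have

$$p_L\le1+\frac1\lambda\sum_{j<L}b_j\le1+\frac{1+p_L}{\lambda-1},$$

so $p_L\le\lambda/(\lambda-2)$. The distribution of $\pi_L(y)$ does not depend on $y$, and hence $\mathrm EZ^2=Qb_L$. By (10), (17) and $\lambda\ge16$,

$$\operatorname{Var}Z\le Q\lambda^{-L}+\frac{\lambda^2}{(\lambda-1)(\lambda-2)}-1\le\frac1\lambda+\frac4\lambda. \tag{18}$$

Substitution into (14) proves (11). ∎

We may assume $C>C_*$, since (7) is trivial otherwise. Put $r=t+1$, so that $3\le r\le k$, and let $M=\lfloor(C-1)/(rL)\rfloor$. By (6) and (10), $C/(rL)\ge100kQ$. Hence

$$M\ge\frac{C}{rL}-1\ge\frac{C}{2rL}\ge16Q,\qquad \eta:=\sqrt{\frac{20Q}{M}}\le\sqrt{\frac{40\,rQ\log Q}{C}}. \tag{19}$$

Single out one client and fix the indices of the other $C-1$. Form $r$ disjoint groups of $LM$ clients among the latter. The distribution of their total histogram factors as $W=\nu_0\nu_1\cdots\nu_r$, where $\nu_1,\dots,\nu_r$ belong to the groups and $\nu_0$ to the remaining clients.

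Let $\bar\tau=Q^{-1}\sum_y\tau_y$ and $\Delta_y=\tau_y-\bar\tau$. Averaging (11) over $v$ gives $\|\Delta_y\nu_l\|\le\eta$ for $1\le l\le r$. We assign one difference to each group, a standard device for sums of independent variables (see, e.g., [15]). By (1),

$$\|\Delta_{y_1}\cdots\Delta_{y_r}W\|\le\prod_{l=1}^r\|\Delta_{y_l}\nu_l\|\le\eta^r\qquad\text{for all }y_1,\dots,y_r\in\mathcal Y. \tag{20}$$

Let $Y_1,\dots,Y_k$ be the queries of the chosen client, and let $i$ be its index. Expand $\prod_j(\bar\tau+\Delta_{Y_j})$ as a sum over subsets of $[k]$. Collect the subsets of size at least $r$ according to their $r$ smallest elements. This gives

$$\prod_{j=1}^k\tau_{Y_j}=\sum_{|J|\le t}\bar\tau^{\,k-|J|}\prod_{j\in J}\Delta_{Y_j}+\sum_{|J|=r}\bar\tau^{\,\max J-r}\prod_{j\in J}\Delta_{Y_j}\prod_{j>\max J}\tau_{Y_j}. \tag{21}$$

By (U1), every term with $1\le|J|\le t$ has expectation zero. Multiply (21) by $W$, take expectations, and apply (1) and (20) to the second sum. We obtain

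$$\|(\mu_i-\bar\tau^{\,k})W\|\le\binom kr\eta^r\le\left(\frac{40e^2k^2Q\log Q}{rC}\right)^{r/2}\le\left(\frac{C_*}{C}\right)^{r/2}, \tag{22}$$

where we used (19), $\binom kr\le(ek/r)^r$ and $40e^2/3<100$.

The distribution $\bar\tau^{\,k}W$ does not depend on $i$. Hence $d(\mu_iW,\mu_{i'}W)\le(C_*/C)^{r/2}$ for all $i,i'$. This is the first bound in (7), and the second follows from (5). ∎

### B. Converse Part

We prove Theorem 3, writing $\varepsilon=\varepsilon(C)$.

Draw a histogram from $\mu_1^C$. For each $i$, it lies in the support of $\mu_i^C$ with probability at least $1-\varepsilon$. Hence some histogram $H^*$ lies in the support of $\mu_i^C$ for at least $(1-\varepsilon)n$ indices $i$.

For each such $i$, the $Ck$ queries in $H^*$ can be divided into $C$ tuples of size $k$, each a possible output of the query map on $i$. The decoder never errs, so the answers to any one of these tuples determine $x_i$ for every database $x$. Thus the $Cka$ answer bits determine at least $(1-\varepsilon)n$ bits of $x$. This proves (8).

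For (9), we examine small random samples of the queries, as in the lower bound for anonymous summation in [14]. By (8) with $C=1$, there are indices $i,i'$ such that

$$d(\mu_i,\mu_{i'})\ge1-ka/n. \tag{23}$$

For $1\le r\le k$, let $\alpha_r$ be the distribution of an ordered sample of size $r$, drawn without replacement from the queries of one client with index $i$. Let $\beta_r$ be the distribution of such a sample from all the queries of $C$ clients with index $i$. Define $\alpha'_r,\beta'_r$ likewise for $i'$, and put $\delta_r=d(\alpha_r,\alpha'_r)$. Then

$$\delta_k=d(\mu_i,\mu_{i'}),\qquad d(\beta_r,\beta'_r)\le\varepsilon. \tag{24}$$

A sample from the $C$ clients induces a partition $\Pi$ of $[r]$ according to the senders. The distribution of $\Pi$ is the same for $i$ and $i'$. Given $\Pi$, the subsamples on its blocks $B$ are independent, with distributions $\alpha_{|B|}$ or $\alpha'_{|B|}$, respectively. Their joint distributions are thus at distance at most $\sum_{B\in\Pi}\delta_{|B|}$.

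Let $w_r$ be the probability that $r$ sampled queries all have the same sender. A given set $B$ is a block of $\Pi$ with probability at most $w_{|B|}$. Separating the one-block partition in $\beta_r-\beta'_r$ and using the triangle inequality, we get

$$w_r\delta_r\le\varepsilon+\sum_{s=1}^{r-1}\binom rs w_s\delta_s. \tag{25}$$

It follows by induction that $w_r\delta_r\le r^r\varepsilon$. Indeed, the case $r=1$ is immediate, and for $r\ge2$,

$$1+\sum_{s=1}^{r-1}\binom rs s^s\le\sum_{s=0}^r\binom rs(r-1)^s=r^r.$$

Finally, $w_k=C/\binom{Ck}{k}\ge(eC)^{-k}$. Therefore $\delta_k\le(ekC)^k\varepsilon$, and (9) follows from (23) and (24). ∎

## V. POLYNOMIAL CODES

We now construct $t$-uniform protocols from known ingredients. Queries along random curves come from [2], [9], short queries with tabulated answers from [10], and answers containing derivatives from [11]. Function fields are used to keep the field small, as in the secret sharing schemes of [12].

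**Lemma 2** Suppose that a function field over $\mathbb F_q$ has genus $g$ and at least $k+3$ rational places. Let integers $h,m,s,t$ satisfy $2\le h\le q$, $h^m\ge n$, $s\ge0$, $2\le t<k$, and

$$k(s+1)>m(h-1)(2g+t). \tag{26}$$

Then there is a $t$-uniform protocol with $k$ queries and $Q=q^m$. An answer contains one element of $\mathbb F_q$ for each $\mathbf b\in\{0,\dots,h-1\}^m$ whose coordinate sum $|\mathbf b|$ is at most $s$.

*Proof.* Choose $\mathcal H\subseteq\mathbb F_q$ of size $h$ and distinct points $z_1,\dots,z_n\in\mathcal H^m$. By interpolation on $\mathcal H^m$, there is a polynomial $F_x$ of degree less than $h$ in each variable such that $F_x(z_i)=x_i$ for all $i$. For $y\in\mathcal Y=\mathbb F_q^m$, write

$$F_x(X)=\sum_{\mathbf b}F_x^{(\mathbf b)}(y)\,(X-y)^{\mathbf b}. \tag{27}$$

The answer to $y$ consists of the coefficients with $|\mathbf b|\le s$.

Fix distinct rational places $P_\infty,P_0,P_1,\dots,P_{k+1}$, and put $D=2g+t$. A client with index $i$ chooses $f_1,\dots,f_m$ independently and uniformly from $\mathcal L(DP_\infty-P_0)$, and sets

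$$\varphi=z_i+(f_1,\dots,f_m). \tag{28}$$

It takes $Y_j=\varphi(P_j)$ for $j<k$. It lets $(Y_k,Y_{k+1})$ be $\varphi(P_k),\varphi(P_{k+1})$ in an order decided by a fair coin. This gives (U2).

Consider the evaluation map on $\mathcal L(DP_\infty-P_0)$ at any $t$ of $P_1,\dots,P_{k+1}$. Its kernel is the space of a divisor of degree $D-1-t=2g-1$. By Theorem 1(i), the kernel has codimension $t$, so the map is onto $\mathbb F_q^t$. This gives (U1).

The function $F_x(\varphi)$ belongs to $\mathcal L(m(h-1)DP_\infty)$. Let $P$ be a queried place, and substitute $X=\varphi$ and $y=\varphi(P)$ in (27). The terms with $|\mathbf b|>s$ vanish at $P$ to order at least $s+1$, and the client knows all the other terms. Two elements of this space that are consistent with the answers therefore differ by a function with zeros of order at least $s+1$ at $k$ places. By (26) and Theorem 1(i), this function is zero. Hence the client can find $F_x(\varphi)$ by linear algebra. Its value at $P_0$ is $F_x(z_i)=x_i$. ∎

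The first corollary answers the question of [6]. Running times refer to a random access machine.

**Corollary 1**

There is an absolute constant $c\ge1$ with the following property. Let $n\ge4$, $\kappa\ge1$ and $1/\log n\le\gamma\le1$, and put $E=(\kappa+\log n)^{c/\gamma}$. Then some protocol satisfies

$$\varepsilon(C)\le2^{-\kappa}\qquad\text{for all }C\ge n^{1+\gamma}E. \tag{29}$$

Its communication, client time and server time are at most $E$ per client. The server needs a single preprocessing step, with time and storage at most $n^{1+\gamma}E$.

*Proof.* Put $\beta=\gamma/3$ and

$$t=\left\lceil\frac4\beta\Big(1+\frac{\kappa}{\log n}\Big)\right\rceil,\quad B=2t\lceil\log n\rceil,\quad h=\lceil B^{1/\beta}\rceil,\quad m=\left\lceil\frac{\log n}{\log h}\right\rceil. \tag{30}$$

Let $k=m(h-1)t+1$, and let $q$ be the least power of two that is at least $k+2$. Lemma 2 applies to the rational function field with $s=0$.

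We have $q\le2(k+1)\le2mht\le hB$. Since $B\le h^\beta$,

$$n\le Q\le(hB)^m\le hB\,n^{1+\beta}. \tag{31}$$

Also $t\le12(\kappa+\log n)+1$. Hence $h$, $B$, $k$, $q$ and $\log Q$ are all at most $(\kappa+\log n)^{O(1/\gamma)}$.

The server tabulates $F_x$ on $\mathbb F_q^m$, extending one variable at a time, in time $Q\cdot\mathrm{poly}(q,m)$. Each answer is then one table entry. The client evaluates $m$ univariate polynomials and interpolates one. This proves the cost bounds for a sufficiently large $c$.

Since $(1+\beta)^2\le1+\gamma$, (31) also gives $C_*^{1+\beta}\le n^{1+\gamma}E$ for a sufficiently large $c$. For $C\ge C_*^{1+\beta}$, we have $C_*/C\le C^{-\beta/2}$ and $C\ge n$. Theorem 2 yields

$$\varepsilon(C)\le C^{1-\beta t/4}\le C^{-\kappa/\log n}\le2^{-\kappa}.\qquad∎$$

In particular, a fixed $\gamma$ and $\kappa=\log^2n$ give polylogarithmic cost and leakage at most $n^{-\log n}$. We next allow any number of clients.

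**Corollary 2**

Let $n\ge4$, $\kappa\ge1$ and $\Lambda=\kappa+\log n\le n$. For every $C\ge1$, the least communication per client $b(n,C,\kappa)$ among protocols with $\varepsilon(C)\le2^{-\kappa}$ satisfies

$$\max\Big\{1,\frac{n}{2C}\Big\}\le b(n,C,\kappa)\le\Big(1+\frac nC\Big)\,2^{O(\sqrt{\log n\,\log\Lambda})}. \tag{32}$$

*Proof.* The lower bound follows from (8). For the upper bound, put

$$\gamma=\sqrt{\frac{\log\Lambda}{\log n}},\qquad K=n^\gamma\Lambda^{c/\gamma}=2^{(c+1)\sqrt{\log n\,\log\Lambda}}.$$

Then $K\ge\max\{4,2^{1/\gamma}\}$. If $C<2K^2$, each client downloads the database, at a cost of $n\le2K^2n/C$.

Otherwise $\lfloor C/K\rfloor\ge C/(2K)\ge K$. Let $n'=\min\{n,\lfloor C/K\rfloor\}$. We have $n'\ge4$ and $1/\log n'\le\gamma\le1$, so Corollary 1 applies to databases of length $n'$. Its cost is at most $K$, and it needs at most $n'K\le C$ clients.

Cut $x$ into $\lceil n/n'\rceil$ segments of length $n'$, padding the last one. A client forms its queries from the position of its bit within a segment, and the server answers each query for every segment. The leakage is at most $2^{-\kappa}$, and the cost is at most $\lceil n/n'\rceil K\le(1+2Kn/C)K$. ∎

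Finally, longer answers allow the least possible order of the number of queries.

**Corollary 3**

For each $0<\gamma<1$, there is a constant $c_\gamma$ with the following property. If $n\ge4$, $1\le\kappa\le n$ and $C\ge n^{c_\gamma}$, then some protocol has $\varepsilon(C)\le2^{-\kappa}$ and

$$k\le c_\gamma\Big(1+\frac{\kappa}{\log C}\Big),\qquad\log Q\le c_\gamma\log n,\qquad a\le c_\gamma n^\gamma. \tag{33}$$

Conversely, if $C\ge n\ge4$, every protocol with $ka\le n/2$ and $\varepsilon(C)\le2^{-\kappa}$ has

$$k\ge\frac{\kappa-1}{3\log C}. \tag{34}$$

*Proof.* Choose a power of two $\ell\ge8$ so large that the binary entropy of $\theta=3/(\ell-2)\le1/2$ is at most $\gamma$. Let $t=\lceil4\kappa/\log C\rceil+3$, and let $j\ge1$ be the least integer with $\ell^j\ge t$. Take the function field of Theorem 1(ii), and put

$$q=\ell^2,\quad k=(\ell-2)\ell^j,\quad h=2,\quad m=\lceil\log n\rceil,\quad s=\lfloor\theta m\rfloor. \tag{35}$$

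There are at least $k+3$ rational places, and $t<k\le\ell^2t$. Since $2g+t\le3\ell^j=\theta k$, condition (26) holds.

In the protocol of Lemma 2, an answer contains $\sum_{l\le s}\binom ml\le2^{\gamma m}\le(2n)^\gamma$ field elements, and $Q\le(2n)^{\log q}$. Thus (33) holds, and $C_*^2\le n^{c_\gamma}$, for a sufficiently large $c_\gamma$. Theorem 2 now gives

$$\varepsilon(C)\le C^{1-(t+1)/4}\le2^{-\kappa}.$$

For the converse, (9) gives $2^{-\kappa}\ge\frac12(ekC)^{-k}$. Since $k\le n\le C$, we have $ekC\le C^3$, and (34) follows. ∎

**Remark 3** With polynomially many clients and sublinear communication, (34) rules out negligible leakage for bounded $k$. By (33), any $k$ tending to infinity suffices, however slowly it grows.

**Remark 4** We do not know whether the factor $n^{o(1)}$ in (32) can be made polylogarithmic. In the proof of (8), the answers to $H^*$ form a code of length $Ck$ in which each of at least $(1-\varepsilon)n$ message bits has $C$ disjoint recovery sets of size $k$. This is a smooth locally decodable code in the sense of Katz and Trevisan [16]. Polylogarithmic communication with $n\,\mathrm{polylog}\,n$ clients would therefore give such a code with $n\,\mathrm{polylog}\,n$ bits and polylogarithmically many queries. To our knowledge, no such code is known.
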